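\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\renewcommand{\P}{\mathcal P}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Compact open subgroups without weights]
{Compact open subgroups and multiplier Hopf $^*$-algebras: a proof without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22D05; 46L05}

\keywords{Compact open subgroups, group $C^*$-algebras, multiplier Hopf algebras.}

\begin{abstract}
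Landstad and Van Daele characterized the locally compact groups $G$ with a
compact open subgroup in several ways: by a (necessarily unique) dense
multiplier Hopf $^*$-subalgebra of $C_0(G)$ or $C_r^*(G)$, by a convolution
operator and a multiplication operator which commute or have a product of
finite rank, and for abelian $G$ by the supports of a function and its Fourier
transform. We give a short elementary proof of the whole theorem. The
Plancherel weight and its modular theory are replaced by the fact that the
fixed vectors of a compact operator form a finite dimensional space.
\end{abstract}

\maketitle

\section*{Introduction}

The matrix coefficients of a compact group and the finitely supported functions
on a discrete group are the basic examples of multiplier Hopf $^*$-algebras
\cite{VD}. Landstad and Van Daele \cite{LVD} determined which other groups
carry such an algebra. Write $L_f$ and $M(f)$ for convolution and
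multiplication by $f$ on $L^2(G)$. Their result is the following.

\begin{mainthm}
For a locally compact group $G$ these conditions are equivalent.
\begin{enumerate}
\item[(1)] Some subgroup of $G$ is compact and open.
\item[(2)] $C_0(G)$ contains a dense multiplier Hopf $^*$-subalgebra.
\item[(2$'$)] $C_r^*(G)$ contains a dense multiplier Hopf $^*$-subalgebra.
\item[(3)] $aM(f)$ has finite rank for some non-zero $a\in C_r^*(G)$ and
non-zero $f\in C_0(G)$.
\item[(4)] $aM(f)=M(f)a$ for some non-zero $a\in C_r^*(G)$ and non-zero
$f\in C_0(G)$.
\end{enumerate}
For abelian $G$ one can add:
\begin{enumerate}
\item[(5)] $\widehat f$ has compact support for some non-zero $f\in C_c(G)$.
\end{enumerate}
The subalgebra in \textup{(2)} must be the algebra $\P(G)$ of polynomial
functions, and the one in \textup{(2$'$)} must be $\{L_f\mid f\in\P(G)\}$.
\end{mainthm}

The difficult part is (2$'$), where one has to show that certain operators are
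convolutions by functions. In \cite[Section~5]{LVD} the elements of the
subalgebra are first shown to be analytic for the modular group of the
Plancherel weight. Together with the existence of local units \cite{DVZ} this
makes them integrable, and the functions are then recovered with the weight.
De Commer and Van Daele \cite{DVD} take the same route for locally compact
quantum groups. The later paper \cite{LVD2} treats the function algebra afresh,
and refers to \cite{DVD} for $C_r^*(G)$.

Our argument needs only that $\Delta(a)(1\otimes a)$ is a finite sum of
elementary tensors. Its slices then span a finite dimensional subspace of
$C_r^*(G)a$, and this subspace contains $L_xa$ for every $x$ in the support of
$a$. It follows at once that the support is compact and that $ua=a$ for some
$u\in C_r^*(G)$. So for compact $D$ the space $aL^2(D)$ is fixed by a compact
operator and is finite dimensional. Applying $a$ to an approximate identity now
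produces the required function.

The other parts become shorter too. Defining $\P(G)$ without reference to a
subgroup removes the comparison of subgroups and the double coset computations.
Both uniqueness statements come from one operator of finite rank. For (4) we
write down the subgroup directly, where \cite{LVD} uses the
Takesaki--Tatsuuma theorem on invariant subalgebras and the
Takesaki--Nielsen--Rieffel commutation theorem.

Beyond basic facts on Haar measure, convolution and compact operators, we quote
only the Peter--Weyl theorem, Fuglede's theorem and, for (5), the isomorphism
$C_r^*(G)\cong C_0(\widehat G)$. No result of \cite{LVD} or of the theory of
multiplier Hopf algebras is used. Several elementary devices are adapted from
\cite{LVD}, and we say so where they occur. The equivalence of (1) with (2) is
Theorem~\ref{thm:c0}, with (2$'$) Theorem~\ref{thm:cr}, with (3) and (4)
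Theorem~\ref{thm:ops}, and with (5) Theorem~\ref{thm:abelian}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is an arbitrary locally compact Hausdorff group, with left Haar
measure $\mu$ and modular function $\Delta_G$. Tensor products of vector spaces
are algebraic.

\begin{defn}
For a function $f$ on $G$ put
\[
{}_xf(y)=f(x\inv y),\qquad f_x(y)=f(yx),\qquad \check f(y)=f(y\inv).
\]
On $L^2(G)$ we have the unitaries $L_x\xi={}_x\xi$ and
$R_x\xi=\Delta_G(x)^{1/2}\xi_x$. The norm closure of the operators
$L_f\xi=f*\xi$ with $f\in C_c(G)$ is $C_r^*(G)$. For a Borel set $C$ we write
$P_C=M(\chi_C)$, and $L^2(C)$ for the range of $P_C$. An \emph{approximate
identity} is a net of non-negative functions in $C_c(G)$ with integral $1$,
whose supports lie in one compact set and shrink to $e$.
\end{defn}

Recall that $f\mapsto L_f$ is injective and that $L_xC_r^*(G)=C_r^*(G)$.
Elements of $C_r^*(G)$ commute with right translations and with right
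convolution by any $\eta\in C_c(G)$. For $\xi\in L^2(G)$ the function
$\xi*\eta$ is continuous, and
\begin{equation}\label{eq:CS}
\norm{\xi*\eta}_\infty\le\norm{\xi}_2\,\norm{\check\eta}_2 .
\end{equation}
If $\phi,f\in C_c(G)$, then $L_\phi M(f)$ has a kernel in $C_c(G\times G)$.
Taking norm limits, we see that $aM(f)$ is compact for $a\in C_r^*(G)$ and
$f\in C_0(G)$. Hence so is $aP_C$ for compact $C$.

For a function $F$ on a product $X\times Y$, let $E_1$ and $E_2$ be the spans
of the sections $F(\cdot,y)$ and $F(x,\cdot)$ respectively. If $E_1$ has a
finite basis $f_1,\dots,f_n$, write $F=\sum f_i\otimes g_i$. The vectors
$(f_1(x),\dots,f_n(x))$ span $\mathbb C^n$, so $E_2=\spn\{g_i\}$. Thus $E_1$ is
finite dimensional exactly when $E_2$ is, and then $F\in E_1\otimes E_2$. In
this case we say that $F$ has \emph{finite rank}.

The next two lemmas are variants of \cite[Lemmas~1.2 and~1.4]{LVD}, from which
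we take the idea of minimizing a dimension.

\begin{lem}\label{lem:escape}
Let $\pi_x$ denote one of the actions $f\mapsto f_x$ on $C_0(G)$,
$\xi\mapsto R_x\xi$ on $L^2(G)$, or $a\mapsto L_xa$ on $C_r^*(G)$. If $v\ne0$
and $E$ is a finite dimensional subspace, then $\{x\mid \pi_xv\in E\}$ is
compact.
\end{lem}

\begin{proof}
Use the topology of pointwise, weak, or weak operator convergence respectively.
Then $x\mapsto\pi_xv$ is continuous and vanishes at infinity. Since $\pi_x$ is
isometric, our set is the inverse image of
$\{w\in E\mid\norm{w}=\norm{v}\}$, which is compact and does not contain $0$.
\end{proof}

\begin{lem}\label{lem:open}
Let $a\neq0$ be a bounded operator on $L^2(G)$ commuting with every $R_y$, and
let $0\ne f\in L^\infty(G)$. Then $aM(f)\ne0$. If $aM(f)$ has finite rank, then
$G$ has a compact open subgroup.
\end{lem}

\begin{proof}
Let $C$ range over the compact sets of positive measure. The range of $a^*$ is
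invariant under right translations and contains some $\zeta\ne0$. By Fubini's
theorem $\int\norm{P_C\zeta_y}^2\,dy=\mu(C)\norm{\zeta}^2>0$. So $P_Ca^*\ne0$,
that is, $aL^2(C)\ne0$ for every $C$. There is a $C$ on which $|f|$ is bounded
away from $0$, and for this $C$ the range of $aM(f)$ contains $aL^2(C)$. Hence
$aM(f)\ne0$.

If $aM(f)$ has finite rank, we can choose $C$ so that $E=aL^2(C)$ has the least
possible finite dimension. For $y$ near $e$ we have
$\ip{R_y\chi_C}{\chi_C}>0$, so $\mu(C\cap Cy\inv)>0$ and
\[
E=aL^2(C\cap Cy\inv)\subset aL^2(Cy\inv)=R_yE .
\]
The dimensions agree, so the subgroup $H=\{y\mid R_yE=E\}$ is open, and hence
closed. As $E\neq0$, it is compact by Lemma~\ref{lem:escape}.
\end{proof}

\section{Multiplier Hopf $^*$-subalgebras}\label{sec:hopf}

On $C_0(G)$ the coproduct and antipode are $\Delta(f)(x,y)=f(xy)$ and
$S(f)=\check f$. On $C_r^*(G)$ they are determined by
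$\Delta(L_f)=\int f(x)\,L_x\otimes L_x\,dx$ and $S(L_f)=L_{\check f/\Delta_G}$.

\begin{defn}\label{defn:hopf}
A \emph{multiplier Hopf $^*$-subalgebra} of $C_0(G)$ or $C_r^*(G)$ is an
$S$-invariant $^*$-subalgebra $\A$ for which
\[
T_1(a\otimes b)=\Delta(a)(1\otimes b)\quad\text{and}\quad
T_2(a\otimes b)=(a\otimes1)\Delta(b)
\]
define bijections of $\A\otimes\A$.
\end{defn}

\begin{rem}
In \cite{LVD} the condition on $T_1$ and $T_2$ is replaced by
\begin{equation}\label{eq:span}
\spn\{\Delta(a)(1\otimes b)\mid a,b\in\A\}=\A\otimes\A .
\end{equation}
Our proofs cover either convention. For existence we check all of
Definition~\ref{defn:hopf}, and in the other direction we use only that $\A$ is
a $^*$-subalgebra satisfying \eqref{eq:span}.
\end{rem}

Let $W$ be the unitary on $L^2(G\times G)$ given by $WF(x,y)=F(x,x\inv y)$.
Then $W(L_x\otimes1)W^*=L_x\otimes L_x$, so
\begin{equation}\label{eq:W}
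\Delta(a)=W(a\otimes1)W^*\qquad\text{for }a\in C_r^*(G).
\end{equation}
For $f,g\in C_c(G)$ we also have
\begin{equation}\label{eq:T1}
\Delta(L_f)(1\otimes L_g)=\iint f(x)g(x\inv y)\,L_x\otimes L_y\,dx\,dy .
\end{equation}
A function in $C_c(G\times G)$ is determined by its convolution operator. So
\eqref{eq:T1} says that $T_1$ becomes $W$ when $L_f$ is identified with $f$.

\section{The case of $C_0(G)$}\label{sec:c0}

\begin{defn}
A function $f\in C_c(G)$ is \emph{polynomial} if $f(xy)$ has finite rank on
$K\times K$ for every compact $K\subset G$. The set of these functions is
$\P(G)$.
\end{defn}

Sums and products of functions of finite rank have finite rank. So $\P(G)$ is a
$^*$-subalgebra of $C_0(G)$, and it is stable under multiplication by
$\Delta_G\inv$. The definition also shows that it is stable under
$f\mapsto\check f$ and under left and right translations. Condition (iii) below
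is the form of the definition used in \cite{LVD2}.

\begin{lem}\label{lem:poly}
For $f\in C_c(G)$ these conditions are equivalent.
\begin{enumerate}
\item[(i)] $f\in\P(G)$.
\item[(ii)] $\spn\{f_y\mid y\in K\}$ is finite dimensional for every compact
set $K$.
\item[(iii)] $\spn\{f_y\mid y\in U\}$ is finite dimensional for some non-empty
open set $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The $f_y$ with $y\in K$ are supported in one compact set, so (i) gives (ii).
Clearly (ii) gives (i) and (iii). Finally (iii) gives (ii), because $K$ is
covered by finitely many sets $zU$ and $f_{zy}=(f_y)_z$.
\end{proof}

Passing to $\check f$, we see that (ii) holds for left translates as well. So
for $f\in\P(G)$ and $\xi\in C_c(G)$ the integrals
$\xi*f=\int\xi(x)\,{}_xf\,dx$ and $f*\xi=\int\check\xi(y)f_y\,dy$ are taken in
finite dimensional spaces, and
\begin{equation}\label{eq:conv}
\begin{split}
\xi*f&\in\spn\{{}_xf\mid x\in\supp\xi\},\\
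f*\xi&\in\spn\{f_y\mid y\inv\in\supp\xi\}.
\end{split}
\end{equation}
The next result shows in particular that $\P(G)$ is the space so denoted in
\cite{LVD}.

\begin{prop}\label{prop:PG}
If $\P(G)\ne0$, then $G$ has a compact open subgroup. If $H$ is any compact
open subgroup, then $\P(G)$ is spanned by the left translates of the matrix
coefficients of finite dimensional continuous representations of $H$, extended
by zero. In this case $\P(G)$ is dense in $C_0(G)$ and in $L^1(G)$.
\end{prop}

\begin{proof}
If $0\ne f\in\P(G)$, then $L_fM(f)$ has finite rank by \eqref{eq:conv}, and
Lemma~\ref{lem:open} applies.

Now let $H$ be given. Its matrix coefficients are the functions in $C(H)$ whose
right translates by $H$ span a finite dimensional space. They lie in $\P(G)$ by
Lemma~\ref{lem:poly}(iii). Any $f\in C_c(G)$ is the sum of its restrictions to
finitely many cosets $xH$, and if $f\in\P(G)$, then each function
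$h\mapsto f(xh)$ is a matrix coefficient by Lemma~\ref{lem:poly}(ii). This
proves the description. By the Peter--Weyl theorem the matrix coefficients are
uniformly dense in $C(H)$. Approximating $f\in C_c(G)$ on each coset gives both
density statements.
\end{proof}

Both uniqueness proofs rest on the following lemma.

\begin{lem}\label{lem:unique}
Let $\B$ be a subalgebra of $\P(G)$ which is invariant under right translations
and dense in $C_0(G)$. Then $\B=\P(G)$.
\end{lem}

\begin{proof}
Let $\phi\in\P(G)$, and choose $g\in\B$ with $g(e)\ne0$. Consider the bounded
operator $\Phi(f)=(gf)*\phi$ on $C_0(G)$. By the first line of \eqref{eq:conv}
its range $E$ is finite dimensional, and by the second $\Phi(\B)\subset\B$.
Since $\B$ is dense, $E=\Phi(\B)\subset\B$. As $g$ has no zeros near $e$, we
can let $gf$ run through an approximate identity. Then $\Phi(f)\to\phi$, so
$\phi\in E\subset\B$.
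\end{proof}

\begin{thm}\label{thm:c0}
$\P(G)$ is the largest multiplier Hopf $^*$-subalgebra of $C_0(G)$, and no
other one is dense. It is dense if $G$ has a compact open subgroup, and zero
otherwise.
\end{thm}

\begin{proof}
Let $f,g\in\P(G)$. The four functions
\[
f(xy^{\pm1})g(y),\qquad f(x)g(x^{\pm1}y)
\]
have finite rank, by Lemma~\ref{lem:poly}(ii) and its left version. All their
sections lie in $\P(G)$, so they belong to $\P(G)\otimes\P(G)$. They are the
images of $f\otimes g$ under the substitutions $T_1^{\pm1}$ and $T_2^{\pm1}$,
where $T_1F(x,y)=F(xy,y)$ and $T_2F(x,y)=F(x,xy)$. So $\P(G)$ is a multiplier
Hopf $^*$-subalgebra.

Let $\A$ be any such subalgebra and $0\ne f\in\A$. Since $f(xy)f(y)$ has finite
rank, the $f_y$ with $y$ in the open set $U=\{y\mid f(y)\ne0\}$ span a finite
dimensional space. By Lemma~\ref{lem:escape} the closure of $U$ is compact, and
by Lemma~\ref{lem:poly} we get $f\in\P(G)$.

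For $f,g\in\A$ the sections $g(y)f_y$ of $\Delta(f)(1\otimes g)$ lie in $\A$.
If $\A$ is dense, then for each $y$ we can choose $g$ with $g(y)\ne0$. So $\A$
is invariant under right translations, and $\A=\P(G)$ by
Lemma~\ref{lem:unique}. The last statement is in Proposition~\ref{prop:PG}.
\end{proof}

\section{The case of $C_r^*(G)$}\label{sec:cr}

\begin{defn}
For $a\in C_r^*(G)$ and $\xi,\eta\in L^2(G)$, the \emph{slice} $a_{\xi,\eta}$
is the operator on $L^2(G)$ given by
\[
\ip{a_{\xi,\eta}\alpha}{\beta}=\ip{\Delta(a)(\xi\otimes\alpha)}{\eta\otimes\beta}.
\]
\end{defn}

For $a=L_f$ this is $\int f(x)\ip{L_x\xi}{\eta}L_x\,dx$. By continuity every
slice lies in $C_r^*(G)$. The first lemma is a form of Eymard's description of
the support of a convolution operator \cite[Chapter~4]{E}. We prove it
directly.

\begin{lem}\label{lem:support}
Let $a\in C_r^*(G)$, and let $C,D$ be compact sets with $P_CaP_D\ne0$. Then
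there are $s\in C$ and $t\in D$ such that $L_{st\inv}$ is a weak operator limit
of scalar multiples of slices $a_{\xi,\eta}$.
\end{lem}

\begin{proof}
There is $(s,t)\in C\times D$ such that $P_UaP_V\ne0$ for all open $U\ni s$ and
$V\ni t$. Otherwise finitely many open rectangles $U\times V$ with $P_UaP_V=0$
would cover $C\times D$. We could then partition $C$ and $D$ into finitely many
Borel sets $C_i$ and $D_j$ with each $C_i\times D_j$ inside one rectangle, and
get $P_CaP_D=\sum P_{C_i}aP_{D_j}=0$.

Given $U\ni s$ and $V\ni t$, put $b=P_UaP_V$. Choose unit vectors
$\xi\in L^2(V)$ and $\eta\in L^2(U)$ such that $\lambda=\ip{b\xi}{\eta}$
satisfies $|\lambda|\ge\norm{b}/2$. Let $\alpha,\beta\in L^2(G)$ be unit
vectors. Viewed as a function from $G$ to $L^2(G)$, the vector
$W^*(\xi\otimes\alpha)$ is $x\mapsto\xi(x)L_x\inv\alpha$. It vanishes outside
$V$, and likewise $W^*(\eta\otimes\beta)$ vanishes outside $U$. So by
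\eqref{eq:W}
\[
\ip{a_{\xi,\eta}\alpha}{\beta}
=\ip{(b\otimes1)W^*(\xi\otimes\alpha)}{W^*(\eta\otimes\beta)} .
\]
If we replace these two vectors by $\xi\otimes L_t\inv\alpha$ and
$\eta\otimes L_s\inv\beta$, the right side becomes
$\lambda\ip{L_{st\inv}\alpha}{\beta}$. Since $\norm{b}\le2|\lambda|$, it
follows that
\begin{multline*}
\bigl|\ip{(\lambda\inv a_{\xi,\eta}-L_{st\inv})\alpha}{\beta}\bigr|\\
\le 2\sup_{x\in V}\norm{L_x\inv\alpha-L_t\inv\alpha}
+2\sup_{x\in U}\norm{L_x\inv\beta-L_s\inv\beta}.
\end{multline*}
This tends to $0$ as $U$ shrinks to $s$ and $V$ to $t$.
\end{proof}

The second lemma takes the place of the Plancherel weight. The way it uses a
compact operator comes from the treatment of abelian groups in
\cite[Proposition~8.1]{LVD}.

\begin{lem}\label{lem:compact}
Let $a,u\in C_r^*(G)$ satisfy $ua=a$. Suppose there is a compact set $K$ with
$aL^2(D)\subset L^2(KD)$ for all compact $D$. Then $a=L_\phi$ for some
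$\phi\in\P(G)$.
\end{lem}

\begin{proof}
For compact $D$ the compact operator $uP_{KD}$ is the identity on $aL^2(D)$, so
this space is finite dimensional.

Let $(\xi_i)$ be an approximate identity. Then $\eta_i=\xi_i*\xi_i$ is another
one, and $\phi_i=a\eta_i=(a\xi_i)*\xi_i$ belongs to $C_c(G)$. When $y$ runs
through a compact set, the functions $(\phi_i)_y=a((\eta_i)_y)$ stay in one
space $aL^2(D)$. Hence $\phi_i\in\P(G)$. The $\eta_i$ are supported in one
compact set, so the $\phi_i$ span a finite dimensional subspace $E$ of $\P(G)$.
Since $a$ commutes with right convolutions, $L_{\phi_i}=aL_{\eta_i}$, and this
tends strongly to $a$. The finite dimensional space $\{L_\phi\mid\phi\in E\}$
is strongly closed, so it contains $a$.
\end{proof}

\begin{prop}\label{prop:one}
Let $a\in C_r^*(G)$ satisfy $\Delta(a)(1\otimes a)=\sum_1^n b_i\otimes c_i$
with $b_i,c_i\in C_r^*(G)$. Then $a=L_\phi$ for some $\phi\in\P(G)$.
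\end{prop}

\begin{proof}
Assume $a\ne0$. The operators $a_{\xi,\eta}\,a=\sum\ip{b_i\xi}{\eta}c_i$ span a
finite dimensional subspace $E$ of $C_r^*(G)a$. By Lemma~\ref{lem:escape} the
set
\[
K=\{x\mid L_xa\in E\}
\]
is compact. Suppose $C,D$ are compact and $P_CaP_D\ne0$. As $E$ is weakly
closed, Lemma~\ref{lem:support} gives $s\in C$ and $t\in D$ with $st\inv\in K$.
So $C$ meets $KD$. This shows that $aL^2(D)\subset L^2(KD)$ for all compact
$D$.

In particular $K$ is not empty, since $a\ne0$. For $x\in K$ we have $L_xa=ca$
with $c\in C_r^*(G)$. Now apply Lemma~\ref{lem:compact} with $u=L_x\inv c$.
\end{proof}

\begin{thm}\label{thm:cr}
$\{L_f\mid f\in\P(G)\}$ is the largest multiplier Hopf $^*$-subalgebra of
$C_r^*(G)$, and no other one is dense. It is dense if $G$ has a compact open
subgroup, and zero otherwise.
\end{thm}

\begin{proof}
By \eqref{eq:conv}, $\P(G)$ is closed under convolution. It is also closed
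under complex conjugation and $f\mapsto\check f/\Delta_G$, so we have an
$S$-invariant $^*$-subalgebra. The proof of Theorem~\ref{thm:c0} shows that $W$
is a bijection of $\P(G)\otimes\P(G)$, so $T_1$ is bijective by \eqref{eq:T1}.
The same then holds for $T_2$, because $T_2(a\otimes b)$ is the flip of
$T_1(b^*\otimes a^*)^*$. Proposition~\ref{prop:one} shows that this multiplier
Hopf $^*$-subalgebra is the largest, and Proposition~\ref{prop:PG} gives the
last statement.

Now let $\A$ be a dense one, and write $\A=\{L_f\mid f\in\B\}$ with
$\B\subset\P(G)$. We check the three hypotheses of Lemma~\ref{lem:unique}. By
\eqref{eq:span} and \eqref{eq:T1} we have $W(\B\otimes\B)=\B\otimes\B$, so
\begin{equation}\label{eq:B}
f(x)g(x^{\pm1}y)\in\B\otimes\B\qquad\text{for }f,g\in\B .
\end{equation}
Putting $y=e$ gives $fg\in\B$, so $\B$ is a subalgebra of $\P(G)$.

Fixing $x$ in \eqref{eq:B} shows that the subgroup $G_0=\{x\mid L_x\A=\A\}$
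contains every $x$ at which some $f\in\B$ is non-zero. So $G_0$ is open and
$\A$ leaves $L^2(G_0)$ invariant. By density so does $C_r^*(G)$, and hence so
does every $L_x$. This forces $G_0=G$. Taking adjoints gives $\A L_x=\A$ for
all $x$. Since $L_fL_x\inv=\Delta_G(x)L_{f_x}$, the space $\B$ is invariant
under right translations.

Finally let $h,\xi,\eta\in C_c(G)$. For $f\in\B$ we now have $f*\xi*\eta\in\B$
by \eqref{eq:conv}, and \eqref{eq:CS} gives
\[
\norm{(f-h)*\xi*\eta}_\infty\le\norm{L_f-L_h}\,\norm{\xi}_2\,\norm{\check\eta}_2 .
\]
So the uniform closure of $\B$ contains every $h*\xi*\eta$, and is therefore
$C_0(G)$. Lemma~\ref{lem:unique} gives $\B=\P(G)$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:one} concerns a single element. So it also applies to
multiplier Hopf algebras inside $C_r^*(G)$, with the inherited coproduct, which
are not assumed to be $^*$-invariant; compare \cite[Remark~5.22]{LVD2}.
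\end{rem}

\section{Products of convolution and multiplication operators}\label{sec:ops}

Fuglede's theorem \cite{F} says that a bounded operator which commutes with a
normal operator $N$ also commutes with $N^*$. As in \cite[Section~7]{LVD}, we
combine it with an eigenspace of a compact operator.

\begin{thm}\label{thm:ops}
Conditions \textup{(1)}, \textup{(3)} and \textup{(4)} are equivalent.
\end{thm}

\begin{proof}
Let $H$ be a compact open subgroup, $f=\chi_H$ and $a=L_{\chi_H}$. Both $aM(f)$
and $M(f)a$ are the operator $\xi\mapsto\ip{\xi}{\chi_H}\chi_H$. So (1) implies
(3) and (4). Lemma~\ref{lem:open} shows that (3) implies (1).

Let $a$ and $f$ be as in (4). The closed subgroup
\[
H=\{h\mid f(hy)=f(y)\text{ for all }y\in G\}
\]
is compact, because $0\ne f\in C_0(G)$. We show that it is open. Conjugating by
$R_y$, we see that $a$ commutes with every $M(f_y)$. So does $T=aM(f)$, and by
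Fuglede's theorem so does $T^*T$. The operator $T$ is compact, and it is
non-zero by Lemma~\ref{lem:open}. Hence $T^*T$ has a non-zero finite
dimensional eigenspace. In it the commuting operators $M(f_y)$ have a common
eigenvector $\xi\ne0$.

Let $C$ be the support of the measure $|\xi|^2\,d\mu$. Each $f_y$ is continuous
and almost everywhere constant for this measure, so it is constant on $C$. Thus
$f(sy)=f(ty)$ for all $s,t\in C$ and $y\in G$, which means $CC\inv\subset H$.
For $x$ near $e$ we have $\ip{L_x\xi}{\xi}\ne0$, so $xC$ meets $C$ and
$x\in CC\inv$. Therefore $H$ is open.
\end{proof}

\begin{rem}
Lemma~\ref{lem:open} also gives the stronger form of (3)$\Rightarrow$(1) in
\cite[Theorem~7.2]{LVD}, where $a$ lies in the group von Neumann algebra and
$f\in L^\infty(G)$.
\end{rem}

\section{The abelian case}\label{sec:abelian}

For abelian $G$ the map $L_f\mapsto\widehat f$ extends to an isomorphism of
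$C_r^*(G)$ onto $C_0(\widehat G)$. This turns the last condition into a special
case of Lemma~\ref{lem:compact}.

\begin{thm}\label{thm:abelian}
For abelian $G$, conditions \textup{(1)} and \textup{(5)} are equivalent.
\end{thm}

\begin{proof}
If $H$ is a compact open subgroup, then the Fourier transform of $\chi_H$ is
$\mu(H)\chi_{H^\perp}$. It vanishes at infinity, so $H^\perp$ is compact and
(5) holds.

Conversely, let $f$ be as in (5). Choose $u\in C_r^*(G)$ whose transform equals
$1$ on the support of $\widehat f$. Lemma~\ref{lem:compact} applies with
$a=L_f$ and $K=\supp f$, and gives $f\in\P(G)$. So (1) holds by
Proposition~\ref{prop:PG}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DVD}
K.~De Commer and A.~Van Daele,
\emph{Multiplier Hopf algebras imbedded in locally compact quantum groups},
Rocky Mountain J. Math. \textbf{40} (2010), 1149--1182; arXiv:math/0611872.

\bibitem{DVZ}
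B.~Drabant, A.~Van Daele and Y.~Zhang,
\emph{Actions of multiplier Hopf algebras},
Comm. Algebra \textbf{27} (1999), 4117--4172.

\bibitem{E}
P.~Eymard,
\emph{L'alg\`ebre de Fourier d'un groupe localement compact},
Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{F}
B.~Fuglede,
\emph{A commutativity theorem for normal operators},
Proc. Nat. Acad. Sci. U.S.A. \textbf{36} (1950), 35--40.

\bibitem{LVD}
M.~B. Landstad and A.~Van Daele,
\emph{Groups with compact open subgroups and multiplier Hopf $^*$-algebras},
Expo. Math. \textbf{26} (2008), 197--217; arXiv:math/0701525.
Statement numbers refer to the arXiv version.

\bibitem{LVD2}
M.~B. Landstad and A.~Van Daele,
\emph{Polynomial functions for locally compact group actions},
preprint (2023), arXiv:2309.08319.

\bibitem{VD}
A.~Van Daele,
\emph{Multiplier Hopf algebras},
Trans. Amer. Math. Soc. \textbf{342} (1994), 917--932.

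\end{thebibliography}

\end{document}
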